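\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Prim}{\mathrm{Prim}\,}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\ad}{\mathrm{ad}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textsc{Ideal lattices of $\rC^*$-algebras\\and\\representations of nets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

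\begin{document}
\maketitle

\begin{abstract}
The closed ideals of a $\rC^*$-algebra form a distributive continuous lattice, and the inverse problem asks whether all such lattices occur. Using nets of $\rC^*$-algebras, we prove that every distributive algebraic lattice with at most $\aleph_1$ compact elements comes from a nuclear $\rC^*$-algebra, while some with $\aleph_2$ compact elements come from no $\rC^*$-algebra at all. We also show that realizability is undecidable for an explicit family of lattices, and that some ideal lattices come from no exact $\rC^*$-algebra.
\end{abstract}

\section{Introduction}

The closed two-sided ideals of a $\rC^*$-algebra $A$ form a lattice $\cI(A)$, isomorphic to the lattice of open subsets of the primitive spectrum $\Prim A$. This lattice is always distributive and continuous, and by the duality of Hofmann and Lawson \cite{HL} the lattices with these two properties are exactly the topologies of locally compact sober spaces. The \emph{inverse problem} asks whether there is any further restriction, that is, whether every distributive continuous lattice has the form $\cI(A)$. A companion question is whether nuclear algebras already produce all the lattices that occur.

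Work on these questions has concentrated on separable algebras. A distributive \emph{algebraic} lattice with countably many compact elements is the ideal lattice of an AF algebra (\cite{BE}, \cite[Theorem 9.1]{GW}), and Harnisch and Kirchberg gave a topological description of the spectra of separable nuclear algebras \cite{HK}. For larger lattices much more is known in the discrete setting, mainly through the work of Wehrung. Distributive algebraic lattices with $\aleph_1$ compact elements are ideal lattices of regular rings \cite{W00}, whereas at $\aleph_2$ there are obstructions, for regular rings and even for congruence permutable algebras \cite{W98,RTW}. At $\aleph_1$ there is already a lattice which comes from no $\rC^*$-algebra of real rank zero and finite stable rank \cite{W04}, so AF algebras cannot be expected to suffice.

In a different context, Ruzzi and Vasselli proved that every net of $\rC^*$-algebras over the circle has faithful representations \cite{RV}. They approximate the net by nets over finite posets and then take an inductive limit. At each finite stage they apply an idea of Blackadar \cite{Bla}: once all multiplicities have been made very large, the two representations that an algebra inherits from its neighbours are unitarily equivalent. The intertwining unitaries may leave a holonomy around the circle, so the result need not be a \emph{Hilbert space representation}, in which all the intertwiners are the identity.

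In the present work we apply this method to the inverse problem for arbitrary $\rC^*$-algebras. The multiplicity argument gives the positive part of the answer: every distributive algebraic lattice with at most $\aleph_1$ compact elements is the ideal lattice of a nuclear $\rC^*$-algebra of real rank zero (Theorem \ref{thm:pos}). The holonomy gives the negative part. To each net of finite-dimensional commutative algebras over a graph we attach a distributive algebraic lattice, which is an ideal lattice if, and only if, the net has a faithful Hilbert space representation (Theorem \ref{thm:main}). A net over a triangle then gives a lattice with $\aleph_2$ compact elements which comes from no $\rC^*$-algebra. So the inverse problem has a negative answer, and among algebraic lattices $\aleph_2$ is the exact threshold. Other nets show that realizability is undecidable, and that the companion question has a negative answer too: an ideal lattice can force non-exactness on every algebra that realizes it.

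Several ingredients are borrowed from lattice theory. Ladders are combined with amalgamation as in \cite{Dob,W00}. Free sets were introduced into representation problems in \cite{W98}. Our spaces are related to those of Plo\v{s}\v{c}ica \cite{Plo}, and the passage from a diagram to a single large object follows the condensates of Gillibert and Wehrung \cite{GiW}, which were applied to the nonstable K-theory of $\rC^*$-algebras in \cite{W13}. The bare existence of a non-realizable lattice might also be extracted from \cite{W98,RTW}, by a reduction to real rank zero along the lines of \cite{PR}, although we have not found it stated. The criterion of Theorem \ref{thm:main} and its consequences appear to be new. Three technical lemmas are collected in Appendix \ref{App}.

\section{Some preliminaries on ideals and nets}
\label{A}

We fix the terminology and recall the standard facts that will be used. Ideals are closed and two-sided, morphisms are ${}^*$-homomorphisms, and compact spaces need not be Hausdorff.

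\subsection{Ideal lattices and spectra}
\label{Aa}

An element $c$ of a complete lattice $L$ is \emph{compact} if any family whose supremum dominates $c$ has a finite subfamily with the same property. The lattice is \emph{algebraic} if every element is a supremum of compact ones. Algebraic lattices are continuous. The compact elements form a join-semilattice $S$ with $0$, and $L$ is isomorphic to the lattice of nonempty lower subsets of $S$ closed under finite joins. Moreover $L$ is distributive if, and only if, $S$ is \emph{distributive}, in the sense that $c\leq a\vee b$ implies $c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$. By a lemma of Ershov and Pudl\'ak \cite{Pud}, every finite subset of such an $S$ lies in a finite distributive subsemilattice containing $0$.

For $a\in A$ and $x\in\Prim A$ we write $a(x)$ for the image of $a$ in $A/x$. The function $x\mapsto\|a(x)\|$ is lower semicontinuous, and the sets $\{x:\|a(x)\|\geq c\}$, $c>0$, are compact \cite[\S 3.3]{Dix}. The ideal associated with an open set consists of the elements vanishing outside it.

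A space is \emph{sober} if each irreducible closed set is the closure of a unique point. Let $X$ be sober and $T_1$, and let $\Open(X)$ be its topology. Then
\begin{equation}
\label{eq:sober}
\cI(A)\simeq\Open(X) \quad\iff\quad \Prim A\simeq X \ .
\end{equation}
Indeed, the prime elements of $\Open(X)$ are the complements of points, and they are maximal. So if the two lattices are isomorphic, then the prime, the maximal and the primitive ideals of $A$ coincide and correspond to the points of $X$.

\subsection{Multiplicities}
\label{Ab}

A \emph{Cuntz family} in a unital $\rC^*$-algebra is a family of isometries $t_1,\ldots,t_n$, $n\geq1$, with $\sum_k t_kt_k^*=1$. The Cuntz algebra $\cO_2$ contains Cuntz families of every length. It is simple, nuclear and of real rank zero, all its nonzero projections are equivalent, and $\cO_2\otimes\cO_2\simeq\cO_2$. Every separable unital exact $\rC^*$-algebra embeds unitally in $\cO_2$, and $\cI(A\otimes\cO_2)\simeq\cI(A)$ for every $A$. Exactness passes to subalgebras, to quotients and to tensor products with $\cO_2$. For these facts see \cite{Ror,BO}.

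We shall also use large multiplicities in the following form.

\begin{lemma}
\label{lem:mult}
Let $\cH$ be a Hilbert space, $\lambda\geq\dim\cH$ an infinite cardinal and $M:=\cB(\cH\otimes\ell^2(\lambda))$. Every nonzero morphism defined on $M$ is injective on $\cB(\cH)\otimes1$.
\end{lemma}
\begin{proof}
Given $T\neq0$, take unit vectors $\xi,\eta$ with $c:=\langle\eta,T\xi\rangle\neq0$ and a unitary $W:\cH\otimes\ell^2(\lambda)\to\ell^2(\lambda)$. The isometries $V_\xi\zeta:=\xi\otimes W\zeta$ and $V_\eta\zeta:=\eta\otimes W\zeta$ satisfy $V_\eta^*(T\otimes1)V_\xi=c1$. So $T\otimes1$ lies in no proper ideal of $M$.
\end{proof}

\subsection{Nets and their representations}
\label{Ac}

A \emph{net} $(\cA,\jmath)_K$ over a poset $K$ consists of unital $\rC^*$-algebras $\cA_p$, $p\in K$, and unital monomorphisms $\jmath_{pq}:\cA_q\to\cA_p$, $q\leq p$, such that $\jmath_{pp}=\mathrm{id}$ and $\jmath_{pq}\circ\jmath_{qr}=\jmath_{pr}$. If $K$ is upward directed, then the net has an inductive limit, and every ideal $I$ of the limit is the closure of $\bigcup_p(I\cap\cA_p)$.

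A \emph{representation in} a nonzero unital $\rC^*$-algebra $B$ is a family of unital morphisms $\pi_p:\cA_p\to B$ with $\pi_p\circ\jmath_{pq}=\pi_q$. It is \emph{faithful} if every $\pi_p$ is injective. For $B=\cB(\cH)$ this is a \emph{Hilbert space representation} in the sense of \cite{RV}.

\subsection{Nets over graphs}
\label{Ad}

Let $\Gamma$ be a simple graph with vertex set $V\neq\emptyset$ and with no isolated vertices. Its vertices and edges form a poset under inclusion. A \emph{graph net} $\cA$ over $\Gamma$ is specified by a finite nonempty set $R_v$ for each vertex $v$ and, for each edge $e=\{v,w\}$, a subset $R_e\subseteq R_v\times R_w$ projecting onto both factors. The fibres are $\bC^{R_v}$ and $\bC^{R_e}$, and the inclusion maps are induced by the projections.

Let $\e\geq0$. An \emph{$\e$-representation} of $\cA$ in a unital $\rC^*$-algebra is a family of positive elements $x_{v,s}$, $v\in V$, $s\in R_v$, such that $\sum_s x_{v,s}=1$ for every $v$ and
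\begin{equation}
\label{eq:eps}
\|x_{v,s}^2-x_{v,s}\|\leq\e \ , \qquad
\|[x_{v,s},x_{w,s'}]\|\leq\e \ , \qquad
\big|\,\|x_{v,s}x_{w,s'}\|-\chi_{e}(s,s')\,\big|\leq\e \ ,
\end{equation}
for every edge $e=\{v,w\}$, taken in either order, and all $s\in R_v$, $s'\in R_w$. Here $\chi_e$ is the characteristic function of $R_e$. A $0$-representation is the same thing as a faithful representation, the $x_{v,s}$ being the images of the minimal projections of $\bC^{R_v}$.

\begin{example}
\label{ex:mob}
Let $\Gamma$ be a triangle, and put $R_v:=\{0,1\}$ and $R_e:=\{(0,1),(1,0)\}$ for all $v$ and $e$. The underlying poset is formed by the two lowest rows of the $3$-cylinder of \cite{RV}. All the inclusion maps are isomorphisms, and the holonomy around the triangle is the flip of $\bC^2$. We call this the \emph{M\"obius net}; in quantum logic it is known as Specker's triangle. A Hilbert space representation would give three projections $x_v:=x_{v,1}$ with $x_v+x_w=1$ for $v\neq w$, hence $x_v=\frac12$. So there is none.
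\end{example}

\section{Lattices with at most $\aleph_1$ compact elements}
\label{B}

In this section we realize every distributive algebraic lattice with at most $\aleph_1$ compact elements by a nuclear $\rC^*$-algebra.

\subsection{Idea and outline of the proof}

We exhaust the compact elements by finite distributive lattices, and replace each of these by a finite direct sum of simple $\rC^*$-algebras. The order relation tells us which summand must be mapped into which. The difficulty is to choose the maps so that they form a net.

We deal with it in two steps. First we arrange the finite lattices over a poset in which each element has at most two lower covers, so that only two maps have to be matched at a time. Then we match them by the multiplicity argument of \cite{Bla,RV}. The large identity operator used there is replaced by the unit of a new tensor factor $\cO_2$, which keeps the algebras nuclear. Since the two maps do not close a loop, the resulting unitary can be absorbed into one of them.

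\subsection{Standard morphisms}

Let $D\subseteq E$ be a unital inclusion of $\rC^*$-algebras and $J$ a finite set. A morphism $\phi:D^J\to E$ is \emph{standard of type} $I\subseteq J$ if
\begin{equation}
\label{eq:std}
\phi(a)=\sum_{k=1}^n t_k\,a_{i(k)}\,t_k^* \ , \qquad a=(a_i)_{i\in J}\in D^J \ ,
\end{equation}
where $(t_k)$ is a Cuntz family in $E$ and $I=\{i(1),\ldots,i(n)\}$. Such a morphism is unital. It is injective on the summands indexed by $I$, because $t_k^*\phi(a)t_k=a_{i(k)}$, and it vanishes on the others. If $u\in E$ is unitary, then $\ad u\circ\phi$ is standard of the same type.

\begin{lemma}
\label{lem:abs}
Two standard morphisms $\phi,\phi':D^J\to E$ of the same type are unitarily equivalent as morphisms into $E\otimes\cO_2$.
\end{lemma}
\begin{proof}
Write $\phi$ as in (\ref{eq:std}). For each $i\in I$ choose a Cuntz family $\{w_k:i(k)=i\}$ in $\cO_2$, and set
\[
T_i:=\sum_{k\,:\,i(k)=i}t_k\otimes w_k^* \ .
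\]
Then $T_i^*T_i=1$ and $T_i(d\otimes1)T_i^*=\sum_{i(k)=i}t_kdt_k^*\otimes1$ for $d\in D$. So $(T_i)_{i\in I}$ is a Cuntz family and $\phi(a)\otimes1=\sum_{i\in I}T_i(a_i\otimes1)T_i^*$. In the same way $\phi'$ gives a Cuntz family $(T_i')_{i\in I}$. The unitary $u:=\sum_iT_iT_i'^*$ satisfies $uT_i'=T_i$, hence it carries $\phi'\otimes1$ to $\phi\otimes1$.
\end{proof}

\subsection{Finite approximations, and realization}

Let $S$ be a distributive semilattice of cardinality at most $\aleph_1$. For the moment we assume that $S$ has a greatest element $1\neq0$.

\paragraph{The ladder $K$.} We need an upward directed poset $K$ of cardinality $\aleph_1$, with no maximal element, such that:
\begin{enumerate}
\item each $p\in K$ has finitely many minorants and at most two lower covers;
\item if $p$ has two lower covers $q_1,q_2$, then these have a greatest common minorant $q_0$.
\end{enumerate}
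We recall Ditor's construction \cite{Dit}. Start from $K_0:=\bN$. Given a countable directed poset $K_\alpha$ with no maximal element, choose a cofinal sequence $a_0<a_1<\cdots$ in it. Form $K_{\alpha+1}$ by adding a chain $b_0<b_1<\cdots$, where $x\in K_\alpha$ lies below $b_n$ exactly when $x\leq a_n$. The only lower cover of $b_0$ is $a_0$. For $n\geq1$ the lower covers of $b_n$ are $a_n$ and $b_{n-1}$, with greatest common minorant $a_{n-1}$. Take unions at limit ordinals and put $K:=K_{\omega_1}$.

\paragraph{The finite lattices $S_p$.} Fix a surjection $p\mapsto c_p$ from $K$ onto $S$. By recursion on the number of minorants, choose finite distributive subsemilattices $S_p\subseteq S$ containing $0$, $1$, $c_p$ and every $S_q$ with $q<p$. Each $S_p$ is a finite distributive lattice. Let $J_p$ be the set of its nonzero join-irreducible elements. Every element of $S_p$ is the join of the elements of $J_p$ below it, and if $j\in J_p$ lies below a join of elements of $S_p$, then it lies below one of them. So the sets
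\[
I(q,j):=\{i\in J_q : j\leq i\} \ , \qquad q<p \ , \ j\in J_p \ ,
\]
are nonempty and satisfy
\begin{equation}
\label{eq:types}
I(r,j)=\bigcup_{k\in I(q,j)}I(r,k) \ , \qquad r<q<p \ .
\end{equation}

\paragraph{The net over $K$.} For $p\in K$ define
\[
D_p:=\bigotimes_{q\leq p}\cO_2 \ , \qquad \cA_p:=D_p^{J_p} \ .
\]
For $q<p$ we regard $D_q$ as a unital subalgebra of $D_p$. We also write $D_p=D_p^-\otimes\cO_2$, where $D_p^-$ is the product of the factors with $q<p$.

\begin{lemma}
\label{lem:net}
There is a net $(\cA,\jmath)_K$ such that, for $q<p$ and $j\in J_p$, the $j$-th component $\cA_q\to D_p$ of $\jmath_{pq}$ is standard of type $I(q,j)$.
\end{lemma}
\begin{proof}
Suppose that the maps have been defined between the strict minorants of $p$. We first make an observation. Let $r<q<p$, and let $\psi$ be a standard morphism on $\cA_q$ of type $I(q,j)$. Substituting the components of $\jmath_{qr}$ into (\ref{eq:std}), we see that $\psi\circ\jmath_{qr}$ is standard, and by (\ref{eq:types}) its type is $I(r,j)$.

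Assume that $p$ has two lower covers $q_1,q_2$. For $j\in J_p$ and $m=1,2$ choose a standard morphism $\psi_m^j:\cA_{q_m}\to D_p^-$ of type $I(q_m,j)$. This is possible because $D_p^-$ contains Cuntz families of every length. The two morphisms $\psi_m^j\circ\jmath_{q_mq_0}$ are standard of the same type $I(q_0,j)$. By Lemma \ref{lem:abs} there is a unitary $u_j\in D_p$ with
\begin{equation}
\label{eq:match}
\psi_1^j\circ\jmath_{q_1q_0}=\ad u_j\circ\psi_2^j\circ\jmath_{q_2q_0} \ .
\end{equation}
Define
\[
\jmath_{pq_1}:=(\psi_1^j)_{j} \ , \qquad \jmath_{pq_2}:=(\ad u_j\circ\psi_2^j)_{j} \ , \qquad \jmath_{pr}:=\jmath_{pq_m}\circ\jmath_{q_mr} \quad (r\leq q_m) \ .
\]
If $r$ lies below both covers, then $r\leq q_0$, so by (\ref{eq:match}) the last definition is unambiguous. The net relations follow, and the types are correct by the initial observation. If $p$ has a single lower cover we only use $\psi_1^j$, and if it has none there is nothing to define. Finally, $\jmath_{pq}$ is injective because every $i\in J_q$ dominates some $j\in J_p$.
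\end{proof}

\paragraph{Conclusion: the ideals of the limit.} It remains to compute the ideal lattice of the inductive limit of this net.

\begin{theorem}
\label{thm:pos}
Every distributive algebraic lattice $L$ with at most $\aleph_1$ compact elements is isomorphic to $\cI(A)$ for a nuclear $\rC^*$-algebra $A$ of real rank zero. If the greatest element of $L$ is compact and nonzero, then $A$ can be chosen unital.
\end{theorem}
\begin{proof}
Let $S$ be the semilattice of compact elements. Adjoining a new greatest element to $S$ preserves distributivity, and turns $L$ into the set of elements below a fixed element of the new lattice. Since nuclearity and real rank zero pass to ideals, we may assume that $S$ has a greatest element $1\neq0$.

Let $A$ be the limit of the net of Lemma \ref{lem:net}. Each $\cA_p$ is a finite direct sum of copies of $\cO_2$, so $A$ is unital, nuclear and of real rank zero. Let $e_{p,j}$ be the unit of the $j$-th summand of $\cA_p$. By Lemma \ref{lem:net},
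\begin{equation}
\label{eq:supp}
e_{p,j}\,\jmath_{pq}(e_{q,i})\neq0 \quad\iff\quad j\leq i \ , \qquad q<p \ .
\end{equation}

Given a nonempty lower set $\sigma\subseteq S$ closed under finite joins, let $\cA_p(\sigma)$ be the sum of the summands of $\cA_p$ indexed by $J_p\cap\sigma$. An element $i\in J_q$ belongs to $\sigma$ exactly when all the $j\in J_p$ below it do. So (\ref{eq:supp}) gives $\jmath_{pq}^{-1}(\cA_p(\sigma))=\cA_q(\sigma)$. The induced maps $\cA_q/\cA_q(\sigma)\to\cA_p/\cA_p(\sigma)$ are therefore isometric, and the closure $A(\sigma)$ of $\bigcup_p\cA_p(\sigma)$ is an ideal with $A(\sigma)\cap\cA_p=\cA_p(\sigma)$. As every element of $S$ is a join of elements of some $J_p$, we have $A(\sigma)\subseteq A(\sigma')$ if, and only if, $\sigma\subseteq\sigma'$.

Conversely, let $I$ be an ideal of $A$. For $c\in S_p$ put $z_{p,c}:=\sum_{j\leq c}e_{p,j}$. By (\ref{eq:supp}), for $q<p$ the projections $e_{q,i}$ and $z_{p,i}$ generate the same ideal of $\cA_p$, and so do $z_{q,c}$ and $z_{p,c}$ when $c\in S_q$. Hence the condition $z_{p,c}\in I$ does not depend on the choice of $p$ with $c\in S_p$. The elements $c$ satisfying it form a lower set $\sigma$ which contains $0$ and is closed under joins. Given $q$ and $i\in J_q$, choose $p>q$. Then $e_{q,i}\in I$ if, and only if, $z_{p,i}\in I$, that is, $i\in\sigma$. Thus $I\cap\cA_q=\cA_q(\sigma)$ for all $q$, and $I=A(\sigma)$.
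\end{proof}

\section{Lattices arising from nets over graphs}
\label{C}

We now show that beyond $\aleph_1$ the inverse problem contains the problem of finding Hilbert space representations of nets. Throughout this section $\cA$ is a graph net over $\Gamma$ and $\kappa$ is an infinite cardinal.

\subsection{Idea and outline of the proof}

We build a space containing $\kappa$ copies of each vertex of $\Gamma$. In a unital $\rC^*$-algebra with this spectrum, each copy of a vertex $v$ gives a partition of unity indexed by $R_v$. The topology forces the partitions attached to the two ends of an edge to satisfy the relations of that edge in one particular quotient. By continuity of the norm, the relations hold approximately in all the quotients labelled by a choice of one copy of each vertex, provided the remaining copies avoid a finite set. If $\kappa$ is large, a single choice avoids all these finite sets at once, and the corresponding quotient represents the whole net.

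\subsection{The space of a graph net}

Call $C\subseteq V$ a \emph{face} if it is empty, a single vertex or an edge. The set $R_C$ is already defined for vertices and edges. For every other subset of $V$, including the empty one, put $R_C:=\{*\}$. Given $C\subseteq C'$, $s\in R_C$ and $t\in R_{C'}$, we write $s\preceq t$ if either $C'$ is not a face, or $C'$ is a face and $s$ is the restriction of $t$ to $C$. For $C\subseteq C'\subseteq C''$, and for $s,t,u$ in $R_C,R_{C'},R_{C''}$ respectively, the following properties are immediate:
\begin{itemize}
\item[(P1)] $s\preceq t\preceq u$ implies $s\preceq u$;
\item[(P2)] for every $s$ there is $t\succeq s$, and for every $t$ there is $s\preceq t$;
\item[(P3)] if $s\preceq u$, then $s\preceq t\preceq u$ for some $t$.
\end{itemize}

Let $\kappa\cup\{\infty\}$ be the one-point compactification of the discrete set $\kappa$. The product $\Omega:=(\kappa\cup\{\infty\})^V$ is a zero-dimensional compact Hausdorff space. For $\omega\in\Omega$ put $d(\omega):=\{v:\omega_v\neq\infty\}$. For finite $C\subseteq V$, the set $\Omega_C:=\{\omega:C\subseteq d(\omega)\}$ is open. Define
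\[
X=X(\cA,\kappa):=\{(\omega,t) : \omega\in\Omega \ , \ t\in R_{d(\omega)}\} \ ,
\]
and let $\mathrm{pr}:X\to\Omega$ be the projection. We give $X$ the topology generated by the sets
\begin{equation}
\label{eq:base}
U(N,C,s):=\{(\omega,t)\in X : \omega\in N \ , \ s\preceq t\} \ ,
\end{equation}
where $C\subseteq V$ is finite, $N\subseteq\Omega_C$ is compact and open, and $s\in R_C$.

A finite set $C\subseteq d(\omega)$ is \emph{adapted} to $\omega$ if $C=d(\omega)$ or $C$ has at least three elements. In this case $R_C=R_{d(\omega)}$. Every finite subset of $d(\omega)$ is contained in an adapted one. Hence, by (P1), the sets $U(N,C,t)$ with $C$ adapted to $\omega$ and $\omega\in N$ form a neighbourhood base at $(\omega,t)$. In particular the sets (\ref{eq:base}) are a base.

\begin{lemma}
\label{lem:space}
The space $X$ is compact, sober and $T_1$, the sets (\ref{eq:base}) are compact, and $\mathrm{pr}$ is continuous and open. So $\Open(X)$ is a distributive algebraic lattice. If $\Gamma$ is finite, then it has exactly $\kappa$ compact elements.
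\end{lemma}
\begin{proof}
We have $\mathrm{pr}^{-1}(N)=U(N,\emptyset,*)$ and, by (P2), $\mathrm{pr}(U(N,C,s))=N$. So $\mathrm{pr}$ is continuous and open. Its fibres are closed and finite, and the neighbourhoods described above show that they are discrete. An irreducible closed set has a one-point image in the Hausdorff space $\Omega$, hence it is a single point. Thus $X$ is $T_1$ and sober.

Consider an open cover of $U(N,C,s)$ and let $\omega\in N$. Since $R_{d(\omega)}$ is finite, there are an adapted set $C_\omega\supseteq C$ and a compact open set $N_\omega\subseteq N\cap\Omega_{C_\omega}$ containing $\omega$ such that each $U(N_\omega,C_\omega,t)$ with $t\succeq s$ lies in a member of the cover. By (P3) these finitely many sets cover $U(N_\omega,C,s)$. As finitely many $N_\omega$ cover $N$, the set $U(N,C,s)$ is compact. In particular $X=U(\Omega,\emptyset,*)$ is compact.

The compact elements of $\Open(X)$ are the finite unions of sets (\ref{eq:base}). If $\Gamma$ is finite, then $\Omega$ has exactly $\kappa$ compact open subsets, and the last assertion follows.
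\end{proof}

\subsection{From representations to spectra}

\begin{proposition}
\label{prop:real}
If $\cA$ has a faithful Hilbert space representation, then $X(\cA,\kappa)$ is the primitive spectrum of a unital $\rC^*$-algebra.
\end{proposition}
\begin{proof}
Let $Q$ be the quotient of the algebra $M$ of Lemma \ref{lem:mult} by a maximal ideal. Then $Q$ is simple and unital, and $\cA$ is faithfully represented in $Q$. For a face $C$ let $Q_C\subseteq Q$ be the image of $\bC^{R_C}$, with $Q_\emptyset:=\bC1$. For any other $C\subseteq V$ let $Q_C:=Q$. These algebras increase with $C$. Each $Q_C$ is a direct sum of simple algebras, whose units $p_{C,s}$ are indexed by $s\in R_C$. By faithfulness, for $C\subseteq C'$ we have
\begin{equation}
\label{eq:proj}
p_{C,s}\,p_{C',t}\neq0 \quad\iff\quad s\preceq t \ .
\end{equation}
Define
\[
A:=\{f\in C(\Omega,Q) : f(\omega)\in Q_{d(\omega)} \ \text{for all} \ \omega\in\Omega\} \ .
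\]
If $N\subseteq\Omega_C$ is compact and open and $y\in Q_C$, then $1_Ny\in A$. Taking $C$ adapted to $\omega$, we see that evaluation at $\omega$ maps $A$ onto $Q_{d(\omega)}$. An irreducible representation of $A$ restricts to a character $\omega$ of the central subalgebra $C(\Omega)$. It factors through evaluation at $\omega$, because a function $f$ with $f(\omega)=0$ is a limit of functions $(1-1_N)f$ with $\omega\in N$. So the primitive ideals are the kernels of the maps $f\mapsto f(\omega)p_{d(\omega),t}$, and $\Prim A=X$ as a set.

The topology of $\Prim A$ is generated by the sets on which elements of $A$ do not vanish. By (\ref{eq:proj}), the set on which $1_Np_{C,s}$ does not vanish is $U(N,C,s)$. Conversely, suppose that $f$ does not vanish at $(\omega,t)$. Choose $C$ adapted to $\omega$, and put $y:=f(\omega)\in Q_C$ and $c:=\|yp_{C,t}\|>0$. Choose a compact open set $N\subseteq\Omega_C$ containing $\omega$ on which $\|f(\cdot)-y\|<c$. Let $(\omega',t')\in U(N,C,t)$ and $p':=p_{d(\omega'),t'}$. Multiplication by $p'$ is a nonzero morphism on the simple algebra $p_{C,t}Q_C$, so it is isometric there. Hence $\|yp'\|\geq c$ and $f(\omega')p'\neq0$. Thus the two topologies agree.
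\end{proof}

\subsection{From spectra to representations}

We set
\[
\kappa(\Gamma):=\big(2^{2^\lambda}\big)^+ \ , \qquad \text{where} \quad \lambda:=\max(|V|,\aleph_0)^+ \ .
\]

\begin{proposition}
\label{prop:conv}
Let $A$ be a unital $\rC^*$-algebra with $\Prim A=X(\cA,\kappa)$.
\begin{itemize}
\item[(i)] If $\Gamma$ is finite and $\kappa\geq\aleph_2$, then for every $\e>0$ the net $\cA$ has an $\e$-representation in a nonzero quotient of $A$.
\item[(ii)] If $\kappa\geq\kappa(\Gamma)$, then $\cA$ has a faithful representation in a quotient of $A$.
\end{itemize}
\end{proposition}
\begin{proof}
For $\omega\in\Omega$ let $A_\omega$ be the quotient of $A$ associated with the closed set $\mathrm{pr}^{-1}(\omega)$. Its norm is $\|a\|_\omega=\max_t\|a(\omega,t)\|$. The function $\omega\mapsto\|a\|_\omega$ is lower semicontinuous because $\mathrm{pr}$ is open. For $c>0$ the set $\{\omega:\|a\|_\omega\geq c\}$ is the image of a compact subset of $X$, so it is closed. Hence $\omega\mapsto\|a\|_\omega$ is continuous.

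Let $v\in V$, $\alpha\in\kappa$ and $N:=\{\omega:\omega_v=\alpha\}$. By (P2), the open sets $U(N,\{v\},s)$, $s\in R_v$, together with $\mathrm{pr}^{-1}(\Omega\setminus N)$, cover $X$. The corresponding ideals have sum $A$. A positive element of a sum of ideals is a sum of positive elements of those ideals, so we can write
\[
1=y^\alpha_v+\sum_{s\in R_v}x^\alpha_{v,s}
\]
with positive terms, where $x^\alpha_{v,s}$ vanishes outside $U(N,\{v\},s)$ and $y_v^\alpha$ vanishes over $N$. In particular $\sum_sx^\alpha_{v,s}=1$ in $A_\omega$ whenever $\omega_v=\alpha$.

Now let $e=\{v,w\}$ be an edge and let $\alpha,\beta\in\kappa$ be distinct. Let $\omega^0$ take the value $\alpha$ at $v$, the value $\beta$ at $w$, and $\infty$ elsewhere. At a point $(\omega^0,t)$, $t\in R_e$, the element $x^\alpha_{v,s}$ vanishes unless $s=t_v$, and so it equals $1$ for $s=t_v$. The same holds for $x^\beta_{w,s'}$. Therefore the elements $x^\alpha_{v,s}$ and $x^\beta_{w,s'}$ satisfy the conditions (\ref{eq:eps}) for the edge $e$ in $A_{\omega^0}$, with $\e=0$. These are finitely many conditions on norms. By continuity, for each $\e>0$ there is a finite set $F_\e(v,\alpha,w,\beta)\subseteq\kappa$ such that they hold in $A_\omega$, with error $\e$, whenever
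\begin{equation}
\label{eq:nbhd}
\omega_v=\alpha \ , \qquad \omega_w=\beta \ , \qquad \omega_u\notin F_\e(v,\alpha,w,\beta) \quad \text{for all} \ u\notin e \ .
\end{equation}

$(i)$ Fix $\e>0$. Let $F(\{\alpha,\beta\})$ be the union of the sets $F_\e(v,\alpha,w,\beta)$ and $F_\e(v,\beta,w,\alpha)$ over all edges $\{v,w\}$. This is a finite set. By Lemma \ref{lem:free}.$i$ there is an injective map $\omega:V\to\kappa$ with $\omega_u\notin F(\{\omega_v,\omega_w\})$ for all distinct $u,v,w$. Then (\ref{eq:nbhd}) holds for every edge, with $\alpha=\omega_v$ and $\beta=\omega_w$. So the elements $x^{\omega_v}_{v,s}$ form an $\e$-representation in $A_\omega$.

$(ii)$ Define $F$ in the same way, taking the union also over $\e=1/n$, $n\geq1$. Its values have cardinality less than $\lambda$. Lemma \ref{lem:free}.$ii$ gives a single $\omega$ for which the elements $x^{\omega_v}_{v,s}$ form a $1/n$-representation in $A_\omega$ for every $n$. So they form a $0$-representation.
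\end{proof}

\begin{theorem}
\label{thm:main}
Let $\cA$ be a graph net over $\Gamma$. Assume that $\Gamma$ is finite and $\kappa\geq\aleph_2$, or that $\kappa\geq\kappa(\Gamma)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Open(X(\cA,\kappa))$ is isomorphic to the ideal lattice of a $\rC^*$-algebra;
\item[(ii)] $X(\cA,\kappa)$ is the primitive spectrum of a unital $\rC^*$-algebra;
\item[(iii)] $\cA$ has a faithful Hilbert space representation.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of $(i)$ and $(ii)$ follows from (\ref{eq:sober}), Lemma \ref{lem:space} and Lemma \ref{lem:unit}. Proposition \ref{prop:real} shows that $(iii)$ implies $(ii)$. Assume $(ii)$. If $\kappa\geq\kappa(\Gamma)$, apply Proposition \ref{prop:conv}.$ii$. Otherwise Proposition \ref{prop:conv}.$i$ gives $1/n$-representations in nonzero unital algebras $B_n$, and these define a $0$-representation in $\prod_nB_n/\bigoplus_nB_n$. In either case we conclude by composing with a faithful representation of the target algebra.
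\end{proof}

\subsection{Consequences for the inverse problem}

\paragraph{A lattice which is not an ideal lattice.} Applying Theorem \ref{thm:main} to the M\"obius net of Example \ref{ex:mob}, with $\kappa=\aleph_2$, we obtain the following.

\begin{corollary}
\label{cor:neg}
There is a distributive algebraic lattice with $\aleph_2$ compact elements which is not the ideal lattice of any $\rC^*$-algebra. It is the topology of a compact, locally compact, sober $T_1$ space.
\end{corollary}

By Theorem \ref{thm:pos} the cardinal $\aleph_2$ is optimal. In fact the space built from the same net with $\kappa=\aleph_1$ is the spectrum of a nuclear algebra.

\paragraph{Undecidability.} An \emph{operator solution} of a finite linear system over $\mathbb Z/2$ assigns to each unknown a selfadjoint unitary, on a fixed nonzero Hilbert space. The unitaries occurring in an equation must commute, and their product must be $(-1)^b$, where $b$ is the right-hand side. Slofstra proved that no algorithm decides whether a given system has an operator solution (\cite{Slo}, together with \cite{CLS}).

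\begin{corollary}
\label{cor:und}
No algorithm decides, given a graph net $\cA$ over a finite graph, whether $X(\cA,\aleph_2)$ is the primitive spectrum of a $\rC^*$-algebra.
\end{corollary}
\begin{proof}
Consider a linear system. We may assume that every unknown occurs in some equation and that every equation contains an unknown. Let $\Gamma$ be the bipartite graph joining each equation $r$ to the unknowns $i$ occurring in it. Choose nonempty sets $R_i\subseteq\{\pm1\}$ and nonempty sets $R_r$ of scalar solutions of $r$, written multiplicatively, such that $R_r$ projects onto $R_i$ whenever $i$ occurs in $r$. Put $R_{\{i,r\}}:=\{(t_i,t):t\in R_r\}$. There are finitely many such choices, and each defines a graph net.

A Hilbert space representation of one of these nets gives an operator solution, namely the images of the coordinate functions on the sets $R_i$. Conversely, an operator solution faithfully represents the net in which $R_i$ and $R_r$ are the spectra and the joint spectra of its unitaries. By Theorem \ref{thm:main}, an algorithm as in the statement would decide the existence of operator solutions.
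\end{proof}

\paragraph{Lattices which exclude exact algebras.} Let $M$ be as in Lemma \ref{lem:mult}. Take as vertices the finite-dimensional unital commutative $\rC^*$-subalgebras of $M$, and join $v$ to $w$ when $v\subsetneq w$. Let $R_v$ be the set of minimal projections of $v$, and let $R_{\{v,w\}}:=\{(p,p'):p'\leq p\}$, so that the fibre over this edge is $w$. This defines a graph net $\cA^M$, which is faithfully represented in $M$. Lemma \ref{lem:jordan} shows that $\cB(\cH)$ embeds in every algebra in which $\cA^M$ is represented.

\begin{theorem}
\label{thm:univ}
For every $\rC^*$-algebra $D$ there is a unital $\rC^*$-algebra $A$ with the following property. If $\cI(A')\simeq\cI(A)$, then $D$ embeds in a quotient of $A'\otimes\cO_2$, and in a quotient of $A'$ itself when $A'$ is unital. In particular, there is a $\rC^*$-algebra whose ideal lattice is not that of any exact, and hence of any nuclear, $\rC^*$-algebra.
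\end{theorem}
\begin{proof}
Take $D\subseteq\cB(\cH)$ and form the net $\cA^M$ over its graph $\Gamma$. By Proposition \ref{prop:real} there is a unital algebra $A$ with spectrum $X(\cA^M,\kappa(\Gamma))$. By (\ref{eq:sober}), $A'$ has the same spectrum. If $A'$ is unital, then Proposition \ref{prop:conv}.$ii$ represents $\cA^M$ in a quotient of $A'$, and this quotient contains $D$ by Lemma \ref{lem:jordan}. In general, apply this argument to the full corner of $A'\otimes\cO_2$ given by Lemma \ref{lem:unit}. Each quotient of that corner is a corner of a quotient of $A'\otimes\cO_2$. For the last assertion take $D$ non-exact, for instance $D=\cB(\ell^2)$.
\end{proof}

The lattice just obtained is very large. Its size can be brought down to the optimal value by means of the negative solution of Kirchberg's embedding problem given in the recent preprint \cite{OAI}: \emph{there is a separable unital $\rC^*$-algebra with no unital embedding in the norm ultrapower of $\cO_2$ along any free ultrafilter on $\bN$}. The next corollary is the only statement of this paper that depends on it.

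\begin{corollary}
\label{cor:exact}
There is a distributive algebraic lattice with $\aleph_2$ compact elements which is the ideal lattice of a unital $\rC^*$-algebra, but of no exact $\rC^*$-algebra.
\end{corollary}
\begin{proof}
Let $D\subseteq\cB(\cH)$ be the algebra of \cite{OAI}, and form $\cA^M$. For each finite subgraph $\Gamma'$ without isolated vertices, the restriction $\cA'$ of $\cA^M$ to $\Gamma'$ is faithfully represented in $M$. So $X(\cA',\aleph_2)$ is the spectrum of a unital $\rC^*$-algebra. Suppose that each of these spaces is also the spectrum of an exact algebra, which by Lemma \ref{lem:unit} we may take unital.

By Proposition \ref{prop:conv}.$i$, each $\cA'$ then has a $1/n$-representation in a unital exact algebra, for every $n$. Its finitely many elements generate a separable exact algebra, so we may take it in $\cO_2$. Let $\cU$ be an ultrafilter on the directed set of pairs $(\Gamma',n)$ which contains all the tails. We obtain a faithful representation of $\cA^M$ in the ultrapower $\cO_2^{\cU}$, and hence an embedding of $D$ in $\cO_2^{\cU}$ by Lemma \ref{lem:jordan}.

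The image of the unit of $D$ lifts to a family of nonzero projections of $\cO_2$, so it is the range projection of an isometry of $\cO_2^{\cU}$. Conjugating by this isometry we make the embedding unital. Now fix a countable dense ${}^*$-subalgebra of $D$ over $\mathbb Q(i)$, lift its elements, and enumerate their algebraic relations and their norms. For each $k$ there is an index at which the lifts respect the first $k$ of these to within $1/k$. This sequence of indices defines a unital embedding of $D$ in an ultrapower of $\cO_2$ over $\bN$, a contradiction.
\end{proof}

\section{Comments and outlook}

We close with some remarks on the scope of the results.\smallskip

\noindent 1. The two halves of the paper differ by the presence of a loop. In Lemma \ref{lem:net} the unitary given by the multiplicity argument is absorbed by redefining one map. Around a cycle this is not possible, and the unitary survives as the holonomy of \cite{RV}. Theorem \ref{thm:main} says that ideal lattices detect this holonomy from $\aleph_2$ onwards.\\[5pt]
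\noindent 2. By Theorem \ref{thm:univ}, a class of $\rC^*$-algebras closed under isomorphisms, subalgebras, quotients and tensoring with $\cO_2$ realizes all ideal lattices only if it contains every $\rC^*$-algebra.\\[5pt]
\noindent 3. The finite graph in Corollary \ref{cor:exact} is obtained by a compactness argument. It would be interesting to have an explicit one.\\[5pt]
\noindent 4. The construction of \S\ref{B} relies on compact elements, and our optimality statements refer to algebraic lattices. The lattices in Corollaries \ref{cor:neg} and \ref{cor:exact} are not countably based, so they put no restriction on the spectra of separable algebras.

\appendix

\section{Auxiliary results}
\label{App}

\subsection{Reduction to unital algebras}

The next lemma is essentially contained in \cite[\S 2]{PR}. We give a direct proof, using the scaling elements of Blackadar and Cuntz \cite{BC}, to make clear that separability is not needed.

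\begin{lemma}
\label{lem:unit}
If $A\neq0$ and $\Prim A$ is compact, then $A\otimes\cO_2$ contains a full projection $p$. The unital algebra $p(A\otimes\cO_2)p$ has the same ideal lattice as $A$, and it is exact if $A$ is.
\end{lemma}
\begin{proof}
The open sets $\{x:\|a(x)\|>2\}$, $a\in A_+$, form an upward directed cover of $\Prim A$. So there is $a\geq0$ such that $b:=(a-2)_+$ is full. Put $g:=\min((a-1)_+,1)$, so that $gb=b$. Since $b^2$ is full, some finite sum $\sum_kd_k^*b^2d_k$ lies at distance less than $1$ from $a$. By \cite[Lemma 2.2]{KR}, $(a-1)_+$ is itself a sum of this form. As $g=h(a)(a-1)_+h(a)$ for a bounded continuous function $h$, we can write
\[
g=\sum_{k=1}^nc_k^*b^2c_k \ .
\]
Take a Cuntz family $s_0,\ldots,s_n$ in $\cO_2$ and set $y:=\sum_{k=1}^nbc_k\otimes s_k$. Then $y^*y=g\otimes1$ and $(1-y^*y)y=0$. Hence $w:=y+(1-y^*y)^{1/2}$ is an isometry in the unitization, and $p:=1-ww^*$ is a projection in $A\otimes\cO_2$. The full element $b\otimes s_0$ is annihilated by $w^*$, so $p(b\otimes s_0)=b\otimes s_0$ and $p$ is full. The remaining assertions follow from \S\ref{Ab}.
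\end{proof}

\subsection{Free sets}

Let $F$ assign a subset of $\kappa$ to each two-element subset of $\kappa$. A set $W\subseteq\kappa$ is \emph{free} if $\gamma\notin F(\{\alpha,\beta\})$ for all distinct $\alpha,\beta,\gamma\in W$. The following facts are classical. The first is due to Hajnal and M\'at\'e, and to Kuratowski for three-element sets, and the second is a weak form of a theorem of Erd\H{o}s and Hajnal (see \cite{EHMR}).

\begin{lemma}
\label{lem:free}
(i) If $\kappa\geq\aleph_2$ and the values of $F$ are finite, then there are free sets of every finite cardinality.
(ii) If $\lambda$ is infinite, $\kappa\geq(2^{2^\lambda})^+$ and the values of $F$ have cardinality less than $\lambda$, then there is a free set of cardinality $\lambda^+$.
\end{lemma}
\begin{proof}
$(i)$ Choose successively disjoint sets $W_1,\ldots,W_m$ of cardinality $\aleph_1$, in such a way that $W_k$ avoids $F(\{\alpha,\beta\})$ for all $\alpha,\beta$ in the earlier sets. We pick $\alpha_k\in W_k$ in decreasing order of $k$. After picking $\alpha_k$, put $G(\beta):=F(\{\beta,\alpha_k\})$ and shrink $W_1,\ldots,W_{k-1}$, keeping them uncountable, so that $\gamma\notin G(\beta)$ for all distinct $\beta,\gamma$ in their union. The resulting set $\{\alpha_1,\ldots,\alpha_m\}$ is free.

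To perform the shrinking, first arrange by the $\Delta$-system lemma that the sets $G(\beta)$, $\beta\in W_i$, form a $\Delta$-system for each $i<k$. Then delete the finitely many elements of the roots from all the $W_i$. On what remains, the graph joining $\beta$ to the elements of $G(\beta)$ is locally finite, so its components are countable. By a recursion of length $\omega_1$ we select uncountably many points from each $W_i$, all lying in different components.

$(ii)$ Colour each triple $\alpha<\beta<\gamma$ by recording which of its elements belong to the value of $F$ on the other two. By the Erd\H{o}s--Rado theorem there is a homogeneous set of order type $\lambda^+$. If one of the three memberships held throughout this set, we could fix two elements and vary the third in $\lambda$ ways, contradicting the bound on the values of $F$. So the set is free.
\end{proof}

\subsection{On the net of commutative subalgebras}

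We use two known theorems. By Bunce and Wright \cite{BW}, a bounded map from the projections of a von Neumann algebra without type $\mathrm I_2$ summand to a Banach space extends to a bounded linear map, provided it is additive on orthogonal pairs. By St\o rmer \cite[Theorem 3.3]{Sto}, for a Jordan ${}^*$-homomorphism $T$ from a $\rC^*$-algebra to the operators on a Hilbert space there is a projection $z$, commuting with the image, such that $zT$ is a morphism and $(1-z)T$ is an antimorphism. The recovery of the Jordan structure from commutative subalgebras by means of \cite{BW} follows \cite{DH}.

\begin{lemma}
\label{lem:jordan}
If the net $\cA^M$ has a representation in a nonzero unital $\rC^*$-algebra $B$, then $\cB(\cH)$ embeds in $B$.
\end{lemma}
\begin{proof}
The representation is a family of unital morphisms $\pi_v:v\to B$ such that $\pi_w$ extends $\pi_v$ when $v\subseteq w$. For a projection $p\in M$, the element $\pi_v(p)$ is the same for all $v$ containing $p$, since each of them contains the algebra generated by $1$ and $p$. This assignment is additive on orthogonal pairs, so it extends to a bounded linear map $T:M\to B$, which agrees with every $\pi_v$. Selfadjoint elements with finite spectrum are dense in the selfadjoint part of $M$. Hence $T$ preserves selfadjointness and squares of selfadjoint elements, that is, it is a unital Jordan ${}^*$-homomorphism.

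Represent $B$ faithfully and unitally, take $z$ as above and put $\phi:=zT$. Let $e_{ij}$ be $2\times2$ matrix units in $M$ with $e_{11}+e_{22}=1$. As $e_{12}e_{11}=0$, we have $\phi(e_{12})=T(e_{11})T(e_{12})\in B$. Therefore
\[
z=\phi(e_{12})\phi(e_{12})^*+\phi(e_{12})^*\phi(e_{12})\in B \ .
\]
So both $zT$ and $(1-z)T$ take values in $B$, and at least one of them is nonzero. Composing with a transposition of $M$ in the second case, we get a nonzero morphism $M\to B$. By Lemma \ref{lem:mult} it is injective on $\cB(\cH)\otimes1$.
\end{proof}

\end{document}
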